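\documentclass[prb,twocolumn,aps,amssymb,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\XX}{{\bf X}}
\newcommand{\xx}{{\bf x}}
\newcommand{\kk}{{\bf k}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HB}{H_{\rm BCS}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\begin{abstract}
We study an impurity atom of finite mass that moves in a harmonic trap inside a superfluid of paired fermions. The pairing field is uniform and fixed, while the motion of the impurity and its dressing by quasiparticles are treated exactly. The two spin species feel short-range potentials of a common shape. For any mass, trap frequency, coupling strength, gap and positive chemical potential, we prove that the impurity binds infinitely many Shiba states if its two couplings differ, and none if they are equal. We obtain asymptotically exact energies at large angular momentum and at weak coupling. Unlike a frozen impurity, a weakly coupled moving one binds in a given partial wave only when the spin asymmetry exceeds a threshold, which we calculate.
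\end{abstract}

\title{Shiba states of a trapped quantum impurity in a superfluid of paired fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A classical spin in an $s$-wave superconductor binds quasiparticles below the gap~\cite{Yu,Shiba,Rusinov}, whereas a static scalar potential does not~\cite{Anderson}. Both statements follow from a one-body equation, because the defect has no dynamics of its own. In an ultracold gas the defect is an atom. It vibrates in the potential that holds it and becomes entangled with the quasiparticle pairs that it creates.

Vernier, Pekker, Zwierlein and Demler~\cite{Vernier} proposed to make a magnetic impurity from an optically trapped atom that scatters the two fermion species differently. They found a Shiba level, together with its particle-hole partner, whenever the two scattering lengths are unequal. Their calculation replaces the atom by a fixed point scatterer, which requires a trap frequency far above the Fermi energy, and their formula for the level assumes a small gap. Other studies kept the scatterer fixed and included self-consistency numerically~\cite{Jiang,Ohashi}, or followed its spectra through the BEC-BCS crossover with functional determinants~\cite{Wang}. For fixed defects of finite extent, states with arbitrarily high angular momentum are also known~\cite{Rusinov,Bespalov}.

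Once the impurity moves, the Hamiltonian is no longer quadratic, and much less is understood. Gopalakrishnan, Parker and Demler~\cite{Gopalakrishnan} treated an untrapped impurity by perturbation theory and a ladder approximation, and found that recoil imposes a minimum coupling for binding. Vibrating magnetic molecules have been studied numerically~\cite{Golez}. A recent T-matrix calculation reports subgap states even for a nonmagnetic vibrating defect~\cite{Heath}. We know of no criterion for a moving impurity that is controlled at arbitrary coupling.

In this paper we prove such a criterion for a trapped impurity with couplings $g_\uparrow$ and $g_\downarrow$ to the two species. As in Ref.~\cite{Vernier}, the pairing field is held fixed. (1) If $g_\uparrow=g_\downarrow$, there is no Shiba state. (2) If $g_\uparrow\neq g_\downarrow$, there are infinitely many. These two statements hold for every impurity mass, trap frequency, coupling strength, gap and positive chemical potential. If only one species is coupled, every partial wave contains a Shiba state. (3) At any coupling for which the ground state is nondegenerate, each sufficiently high partial wave contains exactly one multiplet, and we find its energy asymptotically. (4) At weak coupling, a given partial wave binds only if $|g_\uparrow-g_\downarrow|$ exceeds an explicit threshold of second order in the mean coupling. The $s$-wave state of Ref.~\cite{Vernier} can therefore be absent even though the impurity is magnetic.

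Section~\ref{sec:model} defines the model and its exact Green function. Section~\ref{sec:bound} proves the four statements. We relate them to radio-frequency (RF) spectroscopy in section~\ref{sec:rf} and evaluate them for short-range potentials in section~\ref{sec:exp}. Sections~\ref{sec:outlook} and~\ref{sec:conc} contain the outlook and conclusions, and two appendices supply the operator estimates.

\section{Trapped Impurity Model}
\label{sec:model}

Our aim in this section is to write the exact Green function as the resolvent of an operator whose low moments are known. We set $\hbar=1$ and use $C$ for constants that may change from line to line.

An impurity of mass $M$ at position $\XX$ interacts with fermions of mass $m$ through
\begin{align}
H&=h+\HB+\sum_\sigma g_\sigma\!\int\! d^3x\, v(\xx-\XX):\!n_\sigma(\xx)\!:\,, \label{eq:H}\\
h&=\frac{{\bf P}^2}{2M}+\frac12 M\omega^2\XX^2 .
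\end{align}
In the Nambu basis $\Psi=(\psi_\uparrow,\psi_\downarrow^\dagger)^T$, $\HB$ is the second quantization of
\begin{equation}
\HH_0=\xi\tau_3+\Delta\tau_1,\qquad \xi=\frac{k^2}{2m}-\mu ,
\end{equation}
where $\Delta>0$ and $\mu>0$. We write $E_k=\sqrt{\xi^2+\Delta^2}$ and $k_F=\sqrt{2m\mu}$. Normal ordering refers to the BCS vacuum and only subtracts constants.

The profile $v$ is spherically symmetric, satisfies $0\le v\le v_{\max}$ and $\int v=1$, and has support of radius $r_0<\infty$. Any pair of scattering lengths can be produced in this way, with $r_0$ as small as we like. We keep $r_0>0$ because, at finite $M$, two contact interactions would require a three-body parameter in any case~\cite{Braaten}. In Nambu space the potential is $\hat g\,v_\XX$, where $v_\XX(\xx)=v(\xx-\XX)$ and
\begin{equation}
\hat g=g_0\tau_3+\frac{g_s}{2},\quad g_0=\frac{g_\uparrow+g_\downarrow}{2},\quad g_s=g_\uparrow-g_\downarrow .
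\end{equation}

Appendix~\ref{app:model} establishes three facts for all values of the parameters. First, $H$ is self-adjoint and $H\ge h-C$. Second, if $\EE_0$ is the bottom of the spectrum, the spectrum below $\EE_0+\Delta$ is discrete. We fix a ground state $\Phi_0$ with definite $S_z$. Third, the probability density $\rho(\XX)$ of the impurity in $\Phi_0$ has finite exponential moments of every order, uniformly for bounded couplings. The averages
\begin{equation}
\bar v=\rho*v,\qquad \overline{v^2}=\rho*v^2\le v_{\max}\bar v
\end{equation}
are therefore continuous and decay faster than any exponential.

To treat addition and removal together, we take the sector whose $S_z$ exceeds that of $\Phi_0$ by $1/2$ and add to it the complex conjugate of the sector whose $S_z$ is lower by $1/2$. On this direct sum we define
\begin{align}
\LL&=(H-\EE_0)\oplus(\EE_0-\overline{H}),\\
\JJ F&=\Psi^\dagger(F_\XX)\Phi_0\oplus\overline{\Psi(F_\XX)\Phi_0}.
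\end{align}
Here $F_\XX(\xx)$ is a Nambu spinor that may depend on $\XX$, and $\Psi^\dagger(F)=\int\Psi^\dagger F$. We write $\JJ_0$ for $\JJ$ acting on spinors $f$ that do not depend on $\XX$. The anticommutation relations and the commutator of $H$ with $\Psi^\dagger(f)$ give
\begin{align}
\langle\JJ F,\JJ F'\rangle&=\int d^3X\,\rho(\XX)\,\langle F_\XX,F'_\XX\rangle, \label{eq:iso}\\
\LL\JJ_0f&=\JJ(\HH_0f+\hat g\,v_\XX f), \label{eq:eom}
\end{align}
for $f$ in the domain of $\HH_0$. In particular, $\JJ_0$ is an isometry. The exact Nambu Green function is
\begin{equation}
G(z)=\JJ_0^\dagger(z-\LL)^{-1}\JJ_0 .
\end{equation}
By a Shiba state we mean an eigenstate that produces a pole of $G$ in $(-\Delta,\Delta)$. Its fermion parity is opposite to that of $\Phi_0$, which distinguishes it from a mere vibration of the impurity. A particle-hole pair of levels counts as one state in this basis. Exchanging the spin labels reverses the signs of both $g_s$ and $z$, so it is enough to examine $z\ge0$ for both signs of $g_s$.

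We shall use the partial waves at the gap edge,
\begin{equation}
u_{\ell\alpha}=\sqrt{2mk_F}\,j_\ell(k_F|\xx|)\,Y_{\ell\alpha},\qquad f_{\ell\alpha}=u_{\ell\alpha}\eta_+,
\end{equation}
where $\eta_\pm=(1,\pm1)^T/\sqrt2$. They satisfy $\xi u_{\ell\alpha}=0$ and $\HH_0f_{\ell\alpha}=\Delta f_{\ell\alpha}$. Their overlap with the impurity, averaged over $\alpha$, is
\begin{equation}
A_\ell=\frac{mk_F}{2\pi}\int d^3x\,\bar v(\xx)\,j_\ell^2(k_F|\xx|)>0. \label{eq:A}
\end{equation}
Since $\sum_\ell(2\ell+1)j_\ell^2=1$, $A_\ell$ tends to zero as $\ell\to\infty$.

\section{Impurity Bound States}
\label{sec:bound}

We begin with the nonmagnetic impurity, then prove that a magnetic impurity always binds, and finally compute the energies.

\subsection{Nonmagnetic impurity}
\label{sec:anderson}

In this subsection we show that every state of odd fermion parity has energy at least $\EE_0+\Delta'$, where
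\begin{equation}
\Delta'=\Delta-\tfrac12|g_s|v_{\max}, \label{eq:anderson}
\end{equation}
provided that $\Delta'>0$. For $g_s=0$ this excludes Shiba states. The idea of bounding the fermions separately for each history of a positively weighted field is due to Vafa and Witten~\cite{Vafa}. The indefinite form used below also underlies work on the sign problem~\cite{Split}.

By appendix~\ref{app:model}, it suffices to treat an approximant in which the impurity couples to a finite number $d$ of real orbitals. All other quasiparticles are then free and cost at least $\Delta$. On the coupled orbitals the Nambu Hamiltonian $\HH(\XX)$ is a real symmetric $2d\times2d$ matrix. Its $\tau_3$ part anticommutes with $\tau_1$, so
\begin{equation}
\tau_1\HH(\XX)+\HH(\XX)\tau_1\ge2\Delta'. \label{eq:anti}
\end{equation}
The Feynman-Kac formula gives the partition functions of the two parities as
\begin{equation}
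Z_{\rm even}\pm Z_{\rm odd}=(\pm1)^d\int d\nu\,\det(1\pm\UU). \label{eq:FK}
\end{equation}
Here $d\nu$ is a positive measure on closed impurity paths, which includes the normal-ordering constant. The matrix $\UU$ propagates $\dot\phi=-\HH(\XX(t))\phi$ from $t=0$ to $t=\beta$.

Let $\phi(0)$ be an eigenvector of $\UU$ with eigenvalue $\zeta$, and put $q=\langle\phi,\tau_1\phi\rangle$. Equation~\eqref{eq:anti} gives
\begin{equation}
\dot q\le-2\Delta'\|\phi\|^2\le-2\Delta'|q|,\qquad q(\beta)=|\zeta|^2q(0).
\end{equation}
Thus $q$ decreases strictly and cannot vanish on $[0,\beta]$. If $q>0$ then $|\zeta|\le e^{-\beta\Delta'}$, and if $q<0$ then $|\zeta|\ge e^{\beta\Delta'}$.

Now deform $\HH$ linearly to $\Delta\tau_1$. This preserves Eq.~\eqref{eq:anti}, so no eigenvalue crosses the unit circle. Hence exactly $d$ eigenvalues are large. Their product $p$ is real, nonzero and continuous along the deformation, and is therefore positive. It follows that
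\begin{equation}
(\pm1)^d\det(1\pm\UU)=p\,\big[1+O(e^{-\beta\Delta'})\big],
\end{equation}
with a constant that depends only on $d$. Equation~\eqref{eq:FK} then gives $Z_{\rm odd}\le Ce^{-\beta\Delta'}(Z_{\rm even}+Z_{\rm odd})$ at large $\beta$. Letting $\beta\to\infty$ proves the bound for the approximant. The bound does not depend on $d$, so it holds for $H$.

\subsection{Magnetic impurity}
\label{sec:magnetic}

We now take $g_s\neq0$. In one-body problems whose dispersion is minimal on a sphere, waves on that sphere make effective trial states~\cite{Pankrashkin}. Here we must also control the excitations of the impurity. The essential observation is that a high partial wave meets the impurity only where its trap energy, or its kinetic energy of confinement, is large.

\subsubsection*{High partial waves}

Define $w_{\ell\alpha}=\JJ(\hat g\,v_\XX f_{\ell\alpha})$. We claim that, as $\ell\to\infty$,
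\begin{align}
\frac1{2\ell+1}\sum_\alpha\|h^{-1/2}w_{\ell\alpha}\|^2&=o(A_\ell), \label{eq:escape}\\
\int d^3x\,\bar v^2j_\ell^2(k_F|\xx|)&=o(A_\ell). \label{eq:escape2}
\end{align}

Let $R_0\le\infty$ be the radius of the smallest centered ball that contains the support of $\rho$. The support of $\bar v$ then reaches the radius $R_0+r_0$. Uniformly on bounded intervals, $j_\ell(y)=[1+o(1)]\,y^\ell/(2\ell+1)!!$. For any $r_1<R_0+r_0$, comparison with a shell of larger radius therefore gives
\begin{equation}
\int_{|\xx|\le r_1}d^3x\,\bar v\,j_\ell^2(k_F|\xx|)=o(A_\ell). \label{eq:outer}
\end{equation}
The maximum of $\bar v$ outside the radius $r_1$ tends to zero as $r_1\to R_0+r_0$. This proves Eq.~\eqref{eq:escape2}.

Next, split $w_{\ell\alpha}$ according to whether $|\XX|\le R$ or $\XX$ lies in the shell $S=\{R<|\XX|<R_0\}$. By Eq.~\eqref{eq:iso}, and by Eq.~\eqref{eq:outer} with $r_1=R+r_0$, the first part contributes $o(A_\ell)$ to Eq.~\eqref{eq:escape}. The second contributes at most $C\|h^{-1/2}1_S\|^2A_\ell$. Because $h^{-1/2}$ is compact on the impurity Hilbert space, $\|h^{-1/2}1_S\|\to0$ as $R\to R_0$. This proves Eq.~\eqref{eq:escape}.

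\subsubsection*{Infinitely many Shiba states}

We show that for $g_s<0$ the poles of $G$ accumulate at $z=\Delta$ from below. For $g_s>0$ they then accumulate at $-\Delta$.

Suppose that they do not. We can then choose $E_1\in(0,\Delta)$, outside the spectrum of $\LL$, such that $G$ has no pole in $[E_1,\Delta)$. The function
\begin{equation}
(E-\Delta)-\frac{(E-\Delta)^2}{E-E_1}=\frac{(E-\Delta)(\Delta-E_1)}{E-E_1}
\end{equation}
is nonnegative outside that interval. Integrating it against the spectral measure of $\JJ_0f$, in the manner of Kato~\cite{Kato}, gives
\begin{equation}
\langle f,(\HH_0-\Delta+\hat g\bar v)f\rangle\ge\langle w,(\LL-E_1)^{-1}w\rangle, \label{eq:kato}
\end{equation}
where $w=(\LL-\Delta)\JJ_0f$.

We choose $f=u^L\eta_+$, with $u^L=\chi(|\xx|/L)u_{\ell\alpha}$ and $\chi$ a smooth cutoff equal to one near the origin. Both $u_{\ell\alpha}$ and its gradient are $O(1/|\xx|)$, so $\|\xi u^L\|^2=O(1/L)$. Moreover $\langle f,(\HH_0-\Delta)f\rangle=0$ exactly, since $\langle\eta_+,\tau_3\eta_+\rangle=0$. By Eq.~\eqref{eq:eom}, $w\to w_{\ell\alpha}$ as $L\to\infty$. Averaging Eq.~\eqref{eq:kato} over $\alpha$, we obtain
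\begin{equation}
\frac{g_s}{2}A_\ell\ge\frac1{2\ell+1}\sum_\alpha\langle w_{\ell\alpha},(\LL-E_1)^{-1}w_{\ell\alpha}\rangle. \label{eq:contra}
\end{equation}
The bound $H\ge h-C$ implies
\begin{equation}
|\LL-E_1|^{-1}\le C(|\LL|+1)^{-1}\le Ch^{-1}. \label{eq:res}
\end{equation}
By Eq.~\eqref{eq:escape}, the right side of Eq.~\eqref{eq:contra} is therefore $o(A_\ell)$. This is impossible for $g_s<0$.

Together with subsection~\ref{sec:anderson}, this proves that \emph{Shiba states exist if and only if $g_\uparrow\ne g_\downarrow$, and are then infinite in number}.

\subsubsection*{A state in every partial wave}

The lowest partial waves are also guaranteed to bind when
\begin{equation}
\Delta\,|g_\uparrow-g_\downarrow|>|g_\uparrow g_\downarrow|\,v_{\max}. \label{eq:every}
\end{equation}
To see this, take $f=(t\,u^L,u^L)^T$ with $t$ real. Equations~\eqref{eq:iso} and~\eqref{eq:eom} give, as $L\to\infty$,
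\begin{multline}
\|\LL\JJ_0f\|^2-\Delta^2\|f\|^2\to2t\Delta g_s\int\bar v\,|u_{\ell\alpha}|^2\\
+(t^2g_\uparrow^2+g_\downarrow^2)\int\overline{v^2}\,|u_{\ell\alpha}|^2 .
\end{multline}
Under condition~\eqref{eq:every}, the bound $\overline{v^2}\le v_{\max}\bar v$ makes this quadratic polynomial negative for some $t$. The spectral measure of $\JJ_0f$ then has weight inside the gap, so the $\ell$-wave component of $G$ has a pole there. In particular, \emph{an impurity that couples to only one species binds in every partial wave, at every nonzero coupling}.

\subsection{Energies of the Shiba states}
\label{sec:energies}

In this subsection we assume that $\Phi_0$ is nondegenerate, and hence rotationally invariant. This is automatic at weak coupling. We work in one channel $(\ell,\alpha)$, write $f=f_{\ell\alpha}$, and consider two limits: (a) $\ell\to\infty$ at fixed couplings, and (b) $g_\uparrow,g_\downarrow\to0$ at fixed $\ell$.

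\subsubsection*{Bound state condition}

Following Mori~\cite{Mori}, we split the space into the range of $\JJ_0$ and its complement, with projector $Q=1-\JJ_0\JJ_0^\dagger$. Equation~\eqref{eq:eom} gives
\begin{equation}
\LL=\begin{pmatrix}\HH_0+\hat g\bar v&B^\dagger\\ B&\LL'\end{pmatrix},\quad B\phi=\JJ[\hat g(v_\XX-\bar v)\phi]. \label{eq:block}
\end{equation}
Since $B$ is bounded, $\LL'$ is self-adjoint. Put $s=\bar v^{1/2}$. Equation~\eqref{eq:iso} shows that $B=\tilde Bs$, with $\|\tilde B\|^2\le v_{\max}\|\hat g\|^2$. This also defines $Bf$ for our non-normalizable $f$.

Appendix~\ref{app:gap} proves that, in either limit, $\LL'$ eventually has no spectrum in $[-\Delta-\delta,\Delta+\delta]$, for a fixed $\delta>0$. The exact self-energy is then $s\Lambda(z)s$, where
\begin{equation}
\Lambda(z)=\hat g+\tilde B^\dagger(z-\LL')^{-1}\tilde B
\end{equation}
is analytic across the gap edge. The eigenvectors of $\LL$ in the gap correspond one-to-one to the solutions of
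\begin{equation}
y=\Lambda(z)\,sG_0(z)s\,y,\qquad G_0=(z-\HH_0)^{-1}. \label{eq:BS}
\end{equation}

We isolate the singularity of $G_0$, as is done for one-body Birman-Schwinger operators~\cite{Hainzl,Klich}. For $0\le z<\Delta$ let $\gamma=\sqrt{\Delta^2-z^2}$ and $\Gamma(\gamma)=s(\xi-i\gamma)^{-1}s$. The kernel of $(\xi-i\gamma)^{-1}$ at separation $r$ is $me^{i\kappa r}/2\pi r$, with $\kappa^2=2m(\mu+i\gamma)$. The decay of $s$ therefore makes $\Gamma$ a smooth Hilbert-Schmidt function on $[0,\Delta]$. In our channel ${\rm Im}\,\Gamma(0)=|su_{\ell\alpha}\rangle\langle su_{\ell\alpha}|$. Using $G_0=-(z+\HH_0)/(\xi^2+\gamma^2)$, we find
\begin{align}
sG_0s&=-\frac{2\Delta}{\gamma}|sf\rangle\langle sf|+\RR,\\
\RR&=-2\Delta\,\eta_+\eta_+^T\,\frac{{\rm Im}\,\Gamma(\gamma)-{\rm Im}\,\Gamma(0)}{\gamma}\nonumber\\
&\quad+\frac{\gamma}{\Delta+z}{\rm Im}\,\Gamma(\gamma)-\tau_3\,{\rm Re}\,\Gamma(\gamma). \label{eq:R}
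\end{align}
The remainder $\RR$ is compact and norm continuous for $0\le z\le\Delta$. Its norm in channel $\ell$ thus tends to zero uniformly in limit (a). In limit (b), $\RR$ stays bounded and $\Lambda\to0$. In both cases $\|\Lambda\RR\|\to0$, and Eq.~\eqref{eq:BS} reduces to the real scalar equation
\begin{equation}
\gamma+2\Delta K(z)=0,\quad K=\langle sf,(1-\Lambda\RR)^{-1}\Lambda\,sf\rangle. \label{eq:scalar}
\end{equation}

Since $\|sf\|^2=A_\ell$, we have $|K|\le C\|\hat g\|A_\ell$. For $\gamma\le\Delta/2$ we also have $|\partial_\gamma K|\le C\|\hat g\|^2A_\ell$. Both bounds vanish in our limits. Any root therefore lies in the range $\gamma<\Delta/2$, where the left side of Eq.~\eqref{eq:scalar} is strictly increasing in $\gamma$. We conclude that the channel has an eigenvalue in $[0,\Delta)$ if and only if $K(\Delta)<0$. It is then unique and simple, and
\begin{equation}
\gamma=-2\Delta K(\Delta)\,[1+o(1)]. \label{eq:root}
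\end{equation}
It remains to evaluate
\begin{multline}
K(\Delta)=\frac{g_s}{2}A_\ell+\langle Bf,(\Delta-\LL')^{-1}Bf\rangle\\
+\langle sf,\Lambda\RR(1-\Lambda\RR)^{-1}\Lambda\,sf\rangle. \label{eq:K}
\end{multline}

\subsubsection*{Large angular momentum}

In limit (a) the last term of Eq.~\eqref{eq:K} is $o(A_\ell)$, because $\|\RR\|\to0$. The diagonal part of Eq.~\eqref{eq:block} differs from $\LL$ by a bounded operator. The resolvent identity therefore bounds the middle term by $CA_\ell^{1/2}\|(\LL-i)^{-1}Bf\|$. Now
\begin{equation}
Bf=w_{\ell\alpha}-\JJ_0(\hat g\bar vf),
\end{equation}
so Eqs.~\eqref{eq:escape}, \eqref{eq:escape2} and~\eqref{eq:res} show that this term is also $o(A_\ell)$.

Thus $K(\Delta)=\frac12g_sA_\ell[1+o(1)]$. For $g_s\neq0$, \emph{every sufficiently large $\ell$ carries exactly one multiplet of $2\ell+1$ Shiba states}. Its excitation energy $\epsilon_\ell$ satisfies
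\begin{equation}
\Delta-\epsilon_\ell=\frac\Delta2\,(g_\uparrow-g_\downarrow)^2A_\ell^2\,[1+o(1)]. \label{eq:largel}
\end{equation}
The coupling may be arbitrarily strong. All many-body effects enter this formula through the impurity density $\rho$ in Eq.~\eqref{eq:A}.

\subsubsection*{Weak coupling}

In limit (b), $A_\ell$ tends to the value $A_\ell^0$ computed with the oscillator ground state. Equation~\eqref{eq:R} gives $\langle\eta_-,\RR\eta_-\rangle=0$ at $z=\Delta$, and $\tau_3\eta_+=\eta_-$. The $g_0^2$ contribution to the last term of Eq.~\eqref{eq:K} therefore vanishes, and that term is $o(|g_s|+g_0^2)$.

The middle term is already of second order. Because $\Phi_0$ and $(\Delta-\LL')^{-1}Q$ converge in norm, we may evaluate its $g_0^2$ coefficient in the uncoupled system. Let $|n\rangle$ be the oscillator states, with excitation energies $\omega_n$, and define
\begin{equation}
c_n(\kk)=\int d^3x\,e^{-i\kk\cdot\xx}u_{\ell\alpha}(\xx)\,\langle n|v(\xx-\XX)|0\rangle .
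\end{equation}
The subtraction of $\bar v$ in $B$ removes $n=0$. For $n\ne0$, the eigenvalues of $\LL'$ that occur are $\pm(E_k+\omega_n)$. The spinor $\eta_-$ has weights $(1\mp\Delta/E_k)/2$ on them, and
\begin{multline}
\frac{1-\Delta/E_k}{2(\Delta-E_k-\omega_n)}+\frac{1+\Delta/E_k}{2(\Delta+E_k+\omega_n)}\\
=\frac{\Delta\,\omega_n}{E_k[(E_k+\omega_n)^2-\Delta^2]} .
\end{multline}
Hence $K(\Delta)=\frac12g_sA_\ell^0+g_0^2D_\ell+o(|g_s|+g_0^2)$, where
\begin{equation}
D_\ell=\sum_{n\ne0}\int\!\frac{d^3k}{(2\pi)^3}\frac{\Delta\,\omega_n\,|c_n(\kk)|^2}{E_k[(E_k+\omega_n)^2-\Delta^2]}. \label{eq:D}
\end{equation}
This coefficient is strictly positive, since $v(\xx-\XX)$ does depend on $\XX$. Including both signs of $z$, we find the threshold asymmetry
\begin{equation}
g_\ell^*=2g_0^2D_\ell/A_\ell^0. \label{eq:threshold}
\end{equation}
For any fixed $\varepsilon>0$ and sufficiently small couplings, \emph{channel $\ell$ has no Shiba state if $|g_s|<(1-\varepsilon)g_\ell^*$, and exactly one multiplet if $|g_s|>(1+\varepsilon)g_\ell^*$}. In the second case Eq.~\eqref{eq:root} gives
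\begin{equation}
\Delta-\epsilon_\ell=\frac\Delta2\big(|g_s|A_\ell^0-2g_0^2D_\ell\big)^2[1+o(1)]. \label{eq:weak}
\end{equation}

\subsubsection*{Discussion of bound states}

Equation~\eqref{eq:largel} has the form of Rusinov's result $\epsilon_\ell=\Delta\cos(\delta_\ell^\uparrow-\delta_\ell^\downarrow)$ for a fixed impurity~\cite{Rusinov}, with phase shifts $-g_\sigma A_\ell$. The threshold~\eqref{eq:threshold} has no fixed-impurity counterpart. It can be understood as a local enhancement of pairing by virtual vibrations, which repels a quasiparticle at the gap edge. It does not contradict the existence theorem, because at any fixed $g_s\ne0$ sufficiently high partial waves still bind. It also differs from the recoil threshold of Ref.~\cite{Gopalakrishnan}: by Eq.~\eqref{eq:every}, a trapped impurity with one vanishing coupling has no threshold at all.

The subgap states of Ref.~\cite{Heath} are obtained by representing a vibration as an effective $\tau_0$ potential. Equation~\eqref{eq:anderson} shows that no such fermionic states occur in the Hamiltonian~\eqref{eq:H} when the moving defect couples only to the total density.

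Finally, $\mu>0$ covers the whole BCS side of the mean-field crossover, including unitarity, and it cannot be extended to $\mu<0$. There the continuum begins at $E_g=\sqrt{\mu^2+\Delta^2}$, and the appendices apply with $E_g$ as the lowest quasiparticle energy. For $|z|<E_g$ we have $|G_0(z)|\le C/k^2$, so $sG_0s$ is uniformly bounded by the Sobolev inequality. Equation~\eqref{eq:BS} then has no nonzero solution at weak coupling.

\section{RF Spectroscopy}
\label{sec:rf}

As proposed in Ref.~\cite{Vernier}, Shiba states can be detected by transferring fermions to an empty noninteracting hyperfine state. Let $\Phi$ be a normalized Shiba state with a pole at $z=\epsilon_\ell>0$, and let $\phi=\JJ_0^\dagger\Phi$. The lower Nambu component $\phi_2$ is the amplitude for reaching $\Phi$ by removing a $\downarrow$ atom. At detuning $\omega_{\rm RF}$ from the bare transition, the golden rule~\cite{Ketterle} gives the contribution
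\begin{equation}
I=2\pi\Omega_{\rm RF}^2\int\!\frac{d^3k}{(2\pi)^3}\,|\phi_2(\kk)|^2\,\delta(\omega_{\rm RF}-\epsilon_\ell-\xi),
\end{equation}
where $\Omega_{\rm RF}$ is the matrix element of the drive. This contribution begins at $\epsilon_\ell-\mu$, below the onset $\sqrt{\mu^2+\Delta^2}-\mu$ of the clean spectrum.

For the states of subsection~\ref{sec:energies}, $\phi=G_0sy$. On the Fermi sphere its $\eta_+$ component exceeds its $\eta_-$ component by a factor of order at least $1/\gamma$, so $\phi_2\neq0$. The function $\phi_2(\kk)$ is analytic and is $O(k^\ell)$ at the origin. Each multiplet therefore has nonzero weight below the clean onset, with an edge
\begin{equation}
I=O\big[(\omega_{\rm RF}+\mu-\epsilon_\ell)^{\ell+1/2}\big].
\end{equation}
For a pole at negative $z$ the same statements hold for the $\uparrow$ atoms.

\section{Experimental Realization}
\label{sec:exp}

We now evaluate the weak-coupling coefficients for short-range potentials. We let $v$ tend to a delta function in $A_\ell^0$ and $D_\ell$, and introduce the Born scattering lengths $a_\sigma=mg_\sigma/2\pi$ and their mean $a$.

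On the Fermi sphere the form factor of the oscillator ground state is $e^{-\lambda(1-\cos\vartheta)}$, where $\vartheta$ is the scattering angle and $\lambda=m\mu/M\omega$. Its Legendre expansion gives $A_\ell^0=(mk_F/2\pi)e^{-\lambda}i_\ell(\lambda)$, with $i_\ell$ the modified spherical Bessel function. Well above threshold,
\begin{equation}
\Delta-\epsilon_\ell\simeq\frac\Delta2\big[k_F(a_\uparrow-a_\downarrow)\,e^{-\lambda}i_\ell(\lambda)\big]^2 .
\end{equation}
As $\lambda\to0$ only $\ell=0$ survives, and we recover the weak-coupling limit of the result of Ref.~\cite{Vernier}.

The $s$-wave threshold simplifies for $\omega\gg\mu,\Delta$. We may then replace $u_{00}$ by its value at the origin and $E_k$ by $k^2/2m$. With $x=k^2/2M\omega$, recoil excites $n$ quanta with probability $e^{-x}x^n/n!$. Writing $r=M/m$, we have
\begin{equation}
\frac{D_0}{A_0^0}\simeq\frac{(2M)^{3/2}\Delta}{4\pi^2r\sqrt\omega}\int_0^\infty\!dx\sum_{n\ge1}\frac{e^{-x}x^{n-1/2}}{(n-1)!\,(rx+n)^2}.
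\end{equation}
The representation $y^{-2}=\int_0^\infty te^{-ty}dt$ allows us to perform the sum and the $x$ integral. The threshold becomes
\begin{align}
k_F|a_\uparrow-a_\downarrow|^*&\simeq(k_Fa)^2\frac{\Delta}{\sqrt{\mu\omega}}\;\mathcal I(r),\\
\mathcal I(r)&=\sqrt{\frac r\pi}\int_0^\infty\frac{t\,e^{-t}\,dt}{(rt+1-e^{-t})^{3/2}} .
\end{align}
Since $0\le1-e^{-t}\le t$, we have $\sqrt r\,(1+r)^{-3/2}\le\mathcal I\le1/r$. The threshold vanishes for an infinitely heavy or infinitely tightly bound impurity.

For the $^{23}$Na impurity in $^6$Li suggested in Ref.~\cite{Vernier}, these bounds place $\mathcal I$ between $0.18$ and $0.27$. At $\omega=\mu$ the $s$-wave binding energy retains about $60\%$ of its frozen value, so very tight confinement is not needed. At $\omega\approx\mu/4$ the $p$-wave binding energy reaches about a tenth of the $s$-wave one.

\section{Outlook}
\label{sec:outlook}

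Our results are exact for the Hamiltonian~\eqref{eq:H}, which omits the self-consistent deformation of the pairing field and the sound mode of the superfluid. The states with large $\ell$ are extremely shallow, and either effect could alter them. Experiments should therefore aim at the lowest few multiplets.

Two questions remain open within the model. We have no closed formula for the low partial waves at strong coupling. Also, although the existence theorem holds for every $r_0>0$, we have not bounded the binding energies uniformly as $r_0\to0$ at fixed scattering lengths. The case of one vanishing coupling is the natural place to seek such a bound.

\section{Conclusions}
\label{sec:conc}

We have shown that the criterion for Shiba states survives the quantum motion of a trapped impurity exactly, at any coupling and throughout the range $\mu>0$. Equal couplings leave the gap free of fermionic excitations, while unequal couplings produce infinitely many. The motion does change which states are present. It brings in higher partial waves, whose energies we have found asymptotically, and it removes the $s$-wave state when the impurity is only slightly magnetic.

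\appendix

\section{Construction and Finite-Mode Approximation}
\label{app:model}

In this appendix we construct $H$ and prove the facts quoted in section~\ref{sec:model}. The discretization follows a standard method for massive fields~\cite{BFS}.

Write $\HH_0=WE_k\tau_3W^\dagger$, with $W=e^{-i\theta\tau_2/2}$, $\cot\theta=\xi/\Delta$ and $0<\theta<\pi$. Note that $W-1=O(k^{-2})$ is square integrable. In the quasiparticle basis the potential is $T_\XX=W^\dagger\hat gv_\XX W$. For a self-adjoint one-body operator $T$, let $\hat T$ be its normal-ordered second quantization, and set
\begin{equation}
\tn{T}=\|E_k^{-1/2}TE_k^{-1/2}\|+\|T_{+-}\|_2 .
\end{equation}
The last term is the Hilbert-Schmidt norm of the block that creates pairs. Expanding this block in singular vectors shows that the pair annihilation term, acting on a state $\Phi$, has norm at most $\|T_{+-}\|_2\|N^{1/2}\Phi\|$. Here $N\le\HB/\Delta$ counts quasiparticles. The diagonal blocks are controlled by the first term, so
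\begin{equation}
\pm\hat T\le C\,\tn{T}\,(\HB+1). \label{eq:form}
\end{equation}

For $T=T_\XX$ the weighted operator is compact. The off-diagonal block is Hilbert-Schmidt, because $\hat g$ is diagonal and both $v$ and $W-1$ are square integrable. Thus $T_\XX$ is a finite-rank operator plus a remainder that is arbitrarily small in $\tn{\cdot}$. A finite-rank operator has a second quantization bounded by twice its trace norm. By translation covariance, for every $\varepsilon>0$,
\begin{equation}
\pm\hat T_\XX\le\varepsilon\HB+C_\varepsilon \label{eq:inf}
\end{equation}
uniformly in $\XX$. A symmetric form with relative bound below one defines a self-adjoint sum (the KLMN theorem~\cite{RS}). This constructs $H$ and gives $H\ge h-C$. Equation~\eqref{eq:form} also shows that $H$ is norm-resolvent continuous in the couplings.

Next let $\xi_n=\lceil n\xi\rceil/n$. Its level sets are shells in momentum space. Let $\Pi_n$ project on the functions that are a spherical harmonic with $\ell\le n$ on one shell with $\xi_n\le n$, and zero elsewhere. This projector has finite rank and tends strongly to one. It commutes with $\xi_n$, with rotations and with complex conjugation in position space. We define $H_n$, on the same quasiparticle Fock space, by the replacements $\xi\to\xi_n$ and $v_\XX\to\Pi_nv_\XX\Pi_n$.

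The corresponding rotations obey $W_n-W\to0$ in both $L^2$ and $L^\infty$. Compactness then gives $\tn{T_{\XX,n}-T_\XX}\to0$, uniformly for $\XX$ in bounded sets. Compression by $\Pi_n$ does not increase trace norms, so Eq.~\eqref{eq:inf} also holds for $T_{\XX,n}$, with constants independent of large $n$. At large $|\XX|$ the constant $C_\varepsilon$ is smaller than $\varepsilon$ times the trap potential. Therefore
\begin{equation}
\pm(H_n-H)\le\varepsilon_n(h+\HB+1),\qquad\varepsilon_n\to0 .
\end{equation}
It follows that $H_n\to H$ in the norm-resolvent sense, and that the min-max levels in each spin or parity sector converge, uniformly on bounded energy ranges.

Each $H_n$ is the sum of two independent parts. The inner part describes the oscillator and the finitely many modes in the range of $\Pi_n$, and has compact resolvent. The outer part describes free quasiparticles with energies at least $\Delta$. The essential spectrum of $H_n$ thus starts at least $\Delta$ above its ground state. By the min-max principle the same is true of $H$.

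Finally we use Agmon's argument~\cite{Agmon}. For a bounded Lipschitz function $F(\XX)$,
\begin{equation}
\langle e^F\Phi_0,(H-\EE_0)e^F\Phi_0\rangle=\frac1{2M}\int|\nabla F|^2e^{2F}\rho .
\end{equation}
Take $F=\min(b|\XX|,L)$ and use $H\ge\frac12M\omega^2\XX^2-C$. Then
\begin{equation}
\int\Big(\frac12M\omega^2\XX^2-C-\frac{b^2}{2M}\Big)e^{2F}\rho\le0 .
\end{equation}
The bracket exceeds one outside a fixed ball, so $\int e^{2F}\rho$ is bounded independently of $L$. Letting $L\to\infty$ gives all exponential moments, uniformly for bounded couplings.

\section{Gap of the Projected Operator}
\label{app:gap}

Here we prove the property of $\LL'$ used in subsection~\ref{sec:energies}. Choose $4\delta$ smaller than both $\Delta$ and the first excitation energy of $H$. In limit (b), use the uncoupled Hamiltonian for this choice. Let $\varphi(E)$ be continuous, equal to one for $|E|\le\Delta+2\delta$, and zero for $|E|\ge\Delta+3\delta$. We first show that, in the channel considered,
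\begin{equation}
\|Q\varphi(\LL)\|\to0,\qquad\|(\LL-i)^{-1}\JJ_0B^\dagger\|\to0. \label{eq:two}
\end{equation}

Consider limit (a), and construct $\LL_n$, $\JJ_{0,n}$ and $Q_n$ from $H_n$. For large $n$ its ground state $\Phi_{0,n}$ is nondegenerate and, with a suitable phase, converges to $\Phi_0$. Hence $Q_n\varphi(\LL_n)\to Q\varphi(\LL)$ in norm. The states of $H_n$ with excitation energy below $\Delta+3\delta$ are of two kinds. Those with no outer quasiparticle are finite in number, and so are absent at large $\ell$. The others have exactly one outer quasiparticle, with the inner part in its ground state. They are of the form $\Psi^\dagger(f)\Phi_{0,n}$ with $\Psi(f)\Phi_{0,n}=0$, or the reverse, and so lie in the range of $\JJ_{0,n}$. Thus $Q_n\varphi(\LL_n)=0$ for large $\ell$. Taking $\ell\to\infty$ and then $n\to\infty$ proves the first limit.

For the second, Eq.~\eqref{eq:eom} gives
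\begin{equation}
(\LL-i)^{-1}\JJ_0s=\big[\JJ_0-(\LL-i)^{-1}\JJ\hat gv_\XX\big](\HH_0-i)^{-1}s .
\end{equation}
This operator is compact and commutes with rotations, so its norm in channel $\ell$ tends to zero. Since $B^\dagger=s\tilde B^\dagger$, the second limit follows.

In limit (b), $B\to0$. At zero coupling, every state with $S_z=\pm1/2$ and excitation energy below $\Delta+3\delta$ consists of one quasiparticle and an unexcited impurity. Hence $Q\varphi(\LL)=0$ there, and Eq.~\eqref{eq:two} follows by continuity. The same continuity, with $B\to0$, shows that $(\LL'-i)^{-1}Q$ converges in norm.

Now suppose that $\LL'$ has a spectral point $z$ with $|z|\le\Delta+\delta$, along a sequence approaching either limit. There are then unit vectors $\Phi=Q\Phi$ with $(\LL'-z)\Phi\to0$. By Eq.~\eqref{eq:block},
\begin{equation}
(\LL-z)\Phi=(\LL'-z)\Phi+\JJ_0B^\dagger\Phi ,
\end{equation}
so Eq.~\eqref{eq:two} gives $(\LL-i)^{-1}(\LL-z)\Phi\to0$. Since $|1-\varphi(E)|\le C|E-z|/|E-i|$, it follows that $\Phi-\varphi(\LL)\Phi\to0$. But then
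\begin{equation}
1=\langle\Phi,Q\varphi(\LL)\Phi\rangle+o(1)\to0,
\end{equation}
which is a contradiction. This proves the gap. In limit (b) it also upgrades the convergence of $(\LL'-i)^{-1}Q$ to that of $(\Delta-\LL')^{-1}Q$.

\end{document}
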